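\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\1}{{\bf 1}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\av}[1]{\langle f\rangle_{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\mn}{min}
\DeclareMathOperator{\mx}{max}

\begin{document}

\title[The critical exponent in the pairwise-sign Soria conjecture]{Maximal operators of rectangular bases with affine sign conditions. The critical exponent in the pairwise-sign Soria conjecture}
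\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_1,\dots,p_n$ be points in $\R^{k-1}$, and consider a family of axis-parallel rectangles in $\R^n$ such that, for any two of them, an affine hyperplane separates the points $p_i$ for which the $i$-th side increases from those for which it decreases. The pairwise-sign Soria conjecture predicts that the associated maximal operator is of weak type $L(\log L)^{k-1}$. We show, for all $k$ and $n$, that it is of weak type $L(\log L)^p$ for every $p>k-1$, so that the critical exponent is the conjectured one. At $p=k-1$ we obtain the conjectured estimate only up to a factor which grows more slowly than any power of the logarithm. In particular, we obtain Zygmund's exponent, up to an arbitrarily small loss, for all monotone $k$-parameter families with gradients in general position, and we determine the critical exponent of the eight-dimensional model of Chen, Fan, Sun and Zhao.
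\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Lambda$ be a non-empty subset of $(0,\infty)^n$, and consider all open axis-parallel rectangles $R\subset\R^n$ whose vector of side lengths belongs to $\Lambda$. They define the maximal operator
\begin{equation*}
M_\Lambda f(x)=\sup_{R\ni x}\frac1{|R|}\int_R|f|,
\end{equation*}
which is said to be of \emph{weak type $L(\log L)^p$} if
\begin{equation}
\label{eq:Wp}
|\{M_\Lambda f>\lambda\}|\leq C\int_{\R^n}\Phi_p(|f|/\lambda),\qquad \Phi_p(t)=t(1+\log^+t)^p,
\end{equation}
for all measurable $f$ and all $\lambda>0$. Let further $1\leq k\leq n$, and $p_1,\dots,p_n\in\R^{k-1}$. This paper is concerned with those sets $\Lambda$ for which any two elements $\ell,\ell'\in\Lambda$ admit an affine function $L$ on $\R^{k-1}$ with
\begin{equation}
\label{eq:sign}
(\ell_i'-\ell_i)\,L(p_i)>0\qquad\text{whenever }\ell_i'\neq\ell_i.
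\end{equation}
The function $L$ may depend on the pair, and nothing is assumed about the size of the differences. Sun, Chen, Fan and Zhao \cite[Conjecture 4.1]{SCFZ} conjectured that \eqref{eq:sign} implies \eqref{eq:Wp} with $p=k-1$, a statement which is called the \emph{pairwise-sign Soria conjecture} in \cite{CFSZ}. We shall prove that \eqref{eq:sign} implies
\begin{equation}
\label{eq:main}
|\{M_\Lambda f>\lambda\}|\leq C_n\int_{\R^n}\Phi_{k-1}\Big(\frac{|f|}\lambda\Big)\,\omega\Big(1+\log^+\frac{|f|}\lambda\Big),\qquad \omega(s)=\exp\big((\log s)^{2/3}\big).
\end{equation}
Since $\omega$ grows more slowly than any positive power, \eqref{eq:Wp} follows for every $p>k-1$, while it fails in general for $p<k-1$. This determines the critical exponent for all $k$ and $n$. We do not prove the endpoint estimate itself, that is, we are not able to remove the factor $\omega$ from \eqref{eq:main}.

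The problem goes back to the theorem of Jessen, Marcinkiewicz and Zygmund \cite{JMZ}, by which $n-1$ logarithms suffice for arbitrary rectangles. Zygmund \cite{zygmund} showed that $k-1$ logarithms are enough if there are only $k$ different side lengths, and he expected the same for sides which are non-decreasing functions of $k$ parameters. C\'ordoba \cite{cordoba} confirmed this for the sides $(s,t,\phi(s,t))$, but the general statement was disproved by Soria \cite{soria}, see also \cite{rey20}. Recently, following work of Rey \cite{rey26}, Martikainen \cite{martikainen} settled the case of one dependent side in all dimensions, and developed a counting principle for families with forbidden patterns of containment. As for condition \eqref{eq:sign}, the endpoint estimate is classical for $k=1$ and $k=n$, and it is known for $k=2$, see \cite{martikainen} and the account in \cite[Section 1.2]{CFSZ}. For general $k$ it was obtained in \cite{SCFZ} for monomial side lengths, and under the stronger hypothesis that $L$ reproduces not only the signs of the differences, but also their order. Chen, Fan, Sun and Zhao \cite{CFSZ} proved the endpoint estimate for the patterns of monotone dependence of permutation dimension at most three, and reduced the first open case to a single family in $\R^8$. That family satisfies \eqref{eq:sign} with $k=4$. To our knowledge, the full range $p>k-1$ was known neither in general, nor for this example.

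Our proof counts, at a typical point $x$, the members of a sparse family of rectangles which contain $x$. As in \cite{SCFZ}, the word typical refers to the measure $f\,dx$, and the basic quantities are logarithms of ratios of averages of $f$. We attach to each set of rectangles through $x$ a depth, which is essentially the logarithm of the average of $f$ over their intersection, and show that it obeys a packing inequality in each coordinate direction. The rest of the argument is combinatorial. It uses the notion of shattering \cite{sauer,VC} at many scales, together with an ordering of the $(k-1)$-element subsets of $\{1,\dots,n\}$. The way in which one power of the logarithm is saved is akin to Lov\'asz's lemma on halving lines \cite{lovasz}, which in dual form bounds the number of vertices of a certain type on a single level of an arrangement.

The text is structured as follows. In Section \ref{Sec:2} we extract from \eqref{eq:sign} the one combinatorial property that will be used later. Section \ref{Sec:3} collects the necessary facts on dyadic maximal operators and sparse families. In Section \ref{Sec:4} we introduce depth functions, and prove a covering theorem for them. Section \ref{Sec:5} contains the construction of depth functions from sparse families, and the proof of \eqref{eq:main}. In Section \ref{Sec:6} the result is applied to side lengths depending monotonically on parameters.

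\section{Admissible sets of side lengths}
\label{Sec:2}

Throughout the paper, $1\leq k\leq n$ are fixed, $[n]=\{1,\dots,n\}$, and $\lg$ stands for the logarithm to base $2$. Unless stated otherwise, $C$ denotes a constant depending only on $n$, whose value may change from line to line.

\begin{definition}
A set $X\subset\R^n$ is called \emph{$k$-admissible} if there are points $p_1,\dots,p_n\in\R^{k-1}$ such that any two elements $\ell,\ell'\in X$ satisfy \eqref{eq:sign} for some affine function $L$.
\end{definition}

This property is inherited by subsets, and it is preserved if a non-decreasing function is applied to each coordinate. Put $v_i=(1,p_i)\in\R^k$, so that affine functions of $p_i$ become linear functions of $v_i$. Only finitely many sign patterns occur in \eqref{eq:sign}, so that finitely many functions $L$ suffice. As the inequalities are strict, we may perturb the points $p_i$, and shall assume that any $k$ of the vectors $v_i$ are linearly independent.

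\begin{lemma}
\label{lem:order}
Let $(v_i)_{i\in E}$ be a finite family of vectors in an open half-space of a $k$-dimensional real vector space, any $k$ or fewer of which are linearly independent. Then the $(k-1)$-element subsets of $E$ can be totally ordered in such a way that the following holds. If $J$ is such a subset, and $v_i,v_{i'}$ lie strictly on opposite sides of the hyperplane spanned by $(v_j)_{j\in J}$, then $J\cup\{i\}$ or $J\cup\{i'\}$ contains a $(k-1)$-element subset which precedes $J$.
\end{lemma}

\begin{proof}
We use induction on $\#E$, for all $k$ simultaneously. If $k=1$ or $\#E\leq k$, there are no such $J,i,i'$. Otherwise, rescale the vectors by positive factors so that they lie on an affine hyperplane not containing the origin, and let $v_o$ be a vertex of their convex hull. Some linear function then vanishes at $v_o$ and is positive at all other $v_i$. Hence the images of the vectors $v_i$, $i\neq o$, in the quotient by $\R v_o$ satisfy the hypotheses with $k-1$ in place of $k$.

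We list first the sets $J$ containing $o$, in the order which the induction hypothesis provides for the sets $J\setminus\{o\}$ in the quotient. They are followed by the sets not containing $o$, in the order provided for the family $(v_i)_{i\neq o}$. Let now $J,i,i'$ be as in the statement. If $o\in J$, the assertion follows from the one for the quotient, and if $o\notin J\cup\{i,i'\}$, from the one for $(v_i)_{i\neq o}$. If $o\in\{i,i'\}$, we replace any element of $J$ by $o$, and obtain a set preceding $J$.
\end{proof}

The elements of $\E=\Z+\frac12$ will be called \emph{cuts}. For a finite non-empty set $Y\subset\Z^n$ we write $\mn_iY$ and $\mx_iY$ for the least and the greatest $i$-th coordinate of its elements. Let $J\subset[n]$. We say that $Y$ \emph{shatters} $e=(e_j)_{j\in J}\in\E^J$ if for every $\sigma\in\{\pm1\}^J$ there is a $y\in Y$ with $\sigma_j(y_j-e_j)>0$ for all $j\in J$. The set of all such $e$ is denoted by $\Sh_JY$. In particular, $\Sh_\emptyset Y$ consists of one element, the empty tuple. Finally, put
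\begin{equation*}
\cJ=\{J\subset[n]:\#J\leq k-1\}.
\end{equation*}
Admissibility will enter our arguments only through the following

\begin{proposition}
\label{prop:order}
Let $X\subset\Z^n$ be finite and $k$-admissible. There is a total order $\prec$ on $\cJ$, in which sets of larger cardinality precede sets of smaller cardinality, with the following property. Suppose that $J\in\cJ$, that $Y,Y'\subset X$ shatter the same $e\in\E^J$, and that
\begin{equation}
\label{eq:opposite}
\mx_iY<\mn_iY',\qquad \mx_{i'}Y'<\mn_{i'}Y.
\end{equation}
Then $i,i'\notin J$, and $J\cup\{i\}$ or $J\cup\{i'\}$ contains a set $J'\in\cJ$ with $J'\prec J$.
\end{proposition}

\begin{proof}
Order the sets with $k-1$ elements according to Lemma \ref{lem:order}, and let the others follow by decreasing cardinality. For $j\in J$, both $Y$ and $Y'$ have elements on either side of $e_j$, so that $i,i'\notin J$. If $\#J<k-1$, we can take $J'=J\cup\{i\}$.

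Let $\#J=k-1$. It suffices to show that $v_i$ and $v_{i'}$ lie on opposite sides of the hyperplane spanned by $(v_j)_{j\in J}$. If they do not, then
\begin{equation*}
v_i=c\,v_{i'}+\sum_{j\in J}c_jv_j,\qquad c>0.
\end{equation*}
Choose signs $\sigma_j$ with $\sigma_jc_j\leq0$, and elements $y\in Y$, $y'\in Y'$ with $\sigma_j(y_j-e_j)<0<\sigma_j(y_j'-e_j)$ for all $j\in J$. By admissibility and \eqref{eq:opposite}, there is a linear function $L$ with $\sigma_jL(v_j)>0$ for $j\in J$, and $L(v_i)>0>L(v_{i'})$. This contradicts the above expression for $v_i$.
\end{proof}

\section{Review of dyadic maximal operators}
\label{Sec:3}

{\bf Generalities.} By a \emph{dyadic grid} we shall mean one of the two systems of intervals
\begin{equation*}
2^a\big([j,j+1)+(-1)^a\theta\big),\qquad a,j\in\Z,
\end{equation*}
where $\theta=0$ or $\theta=1/3$. Two intervals of the same grid are nested or disjoint. The endpoints of the intervals of length $2^a$ in the two grids are at mutual distance at least $2^a/3$. Consequently, every interval of length $\ell$ is contained in an interval of one of the grids whose length is
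\begin{equation}
\label{eq:round}
2^{\lfloor\lg\ell\rfloor+3}\in(4\ell,8\ell].
\end{equation}

Let us fix a grid in each coordinate. A \emph{dyadic rectangle} is a product $R=R_1\times\dots\times R_n$ of intervals of these grids, and its \emph{shape} is the vector $(\lg|R_1|,\dots,\lg|R_n|)\in\Z^n$. A dyadic rectangle containing a given point is determined by its shape. The intersection of finitely many of them is again a dyadic rectangle, whose shape is the coordinatewise minimum of their shapes. In particular, it is the intersection of at most $n$ of them. We write $\av R$ for the average of $f$ over $R$.

Let $M_i$ be the one-dimensional dyadic maximal operator acting in the variable $x_i$, and $M$ the maximal operator over all dyadic rectangles, so that $Mg\leq M_1\cdots M_ng$. For $1<q<\infty$ and $q'=q/(q-1)$, Doob's inequality gives
\begin{equation}
\label{eq:doob}
\norm{M_ig}_q\leq q'\norm g_q,\qquad \norm{Mg}_q\leq(q')^n\norm g_q.
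\end{equation}
We shall also need the dyadic form of the inequality of Fefferman and Stein \cite{FS},
\begin{equation}
\label{eq:FS}
\int(M_ig)^2\,w\leq8\int |g|^2\,M_iw,\qquad w\geq0.
\end{equation}
It is obtained by integrating against $2t\,dt$ the estimate $\int_{\{M_ig>t\}}w\leq 2t^{-1}\int_{\{|g|>t/2\}}|g|\,M_iw$, which in turn follows by considering maximal dyadic intervals.

{\bf Sparse families.} A finite family $\cR$ of dyadic rectangles is called \emph{sparse} if there are pairwise disjoint measurable sets $E_R\subset R$, $R\in\cR$, with $|E_R|\geq|R|/2$. We then put
\begin{equation*}
h=\sum_{R\in\cR}\1_R,\qquad V=\sum_{R\in\cR}|R|.
\end{equation*}
Sparse families arise from the selection procedure of C\'ordoba and Fefferman \cite{CF}. Given any finite family $\cR_0$ of dyadic rectangles, go through its members in some order, and retain a rectangle if at least half of it is not covered by those retained before. The resulting family $\cR$ is sparse, and if $U$ denotes its union, all members of $\cR_0$ lie in $\{M\1_U\geq1/2\}$. Hence, by \eqref{eq:doob},
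\begin{equation}
\label{eq:select}
\Big|\bigcup_{R\in\cR_0}R\Big|\leq4^{n+1}V.
\end{equation}
For an arbitrary sparse family and $g\geq0$ one has $\int hg\leq2\sum_R\int_{E_R}Mg$. By \eqref{eq:doob}, duality, and Chebyshev's inequality we obtain
\begin{equation}
\label{eq:overlap}
\norm h_q\leq2q^nV^{1/q},\qquad|\{h\geq4q^n\}|\leq2^{-q}V,\qquad q\geq2.
\end{equation}

\section{Depth functions and a covering theorem}
\label{Sec:4}

In this section, $X$ is a finite non-empty subset of $\Z^n$, and all subsets of $X$ under consideration are non-empty. For $y\in Y\subset X$ and $i\in[n]$, define the interval of cuts
\begin{equation*}
I_i(y,Y)=\{e\in\E:\mn_iY<e<y_i\}.
\end{equation*}

\begin{definition}
\label{def:depth}
A \emph{depth function} on $X$ with constant $A\geq1$ assigns to each $Y\subset X$ a number $D(Y)\geq0$, and to each pair $(y,Y)$ with $y\in Y$ and $D(Y)>1$ an index $i\in[n]$, called the \emph{direction} of the pair, such that the following conditions hold:
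\begin{itemize}
\item[i)] $D(Y')\leq D(Y)$ whenever $Y'\subset Y$;
\item[ii)] if $(y,Y)$ has direction $i$, then $I_i(y,Y)\neq\emptyset$;
\item[iii)] if $(y^1,Y^1),\dots,(y^r,Y^r)$ have direction $i$, and the intervals $I_i(y^t,Y^t)$ are pairwise disjoint, then
\begin{equation*}
D(Y^1)+\dots+D(Y^r)\leq A\,D(Y^1\cup\dots\cup Y^r).
\end{equation*}
\end{itemize}
\end{definition}

As an example, let $X$ consist of vectors with non-negative entries and sum $N$. Then $D(Y)=N-\sum_i\mn_iY$ is a depth function with constant $n$, if we take as the direction of $(y,Y)$ an index for which $y_i-\mn_iY$ is largest. In this example, depth is controlled by the counting measure on $\E$. In general, the controlling measures have to be adapted to the subset at hand.

Let a depth function be given. A \emph{gauge} on $Y\subset X$ is a tuple $\mu=(\mu_1,\dots,\mu_n)$ of finite, finitely supported, non-negative measures on $\E$ such that
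\begin{equation}
\label{eq:gauge}
\mu_i(I_i(y,Z))\geq D(Z)
\end{equation}
for all pairs $(y,Z)$ of direction $i$ with $Z\subset Y$. Gauges exist by ii), and a gauge on $Y$ is a gauge on each subset of $Y$.

\begin{lemma}
\label{lem:gauge}
For every gauge $\mu$ on $Y$ there is a gauge $\mu'$ on $Y$ with $\mu_i'\leq\mu_i$ and $\mu'_i(\E)\leq2A\,D(Y)$ for all $i$.
\end{lemma}

\begin{proof}
Fix $i$. By compactness, among the non-negative measures $\mu_i'\leq\mu_i$ satisfying \eqref{eq:gauge} there is one of least total mass. Each of its atoms lies in an interval $I_i(y,Z)$ for which \eqref{eq:gauge} is an equality, since otherwise the atom could be diminished. Take a minimal collection of such intervals covering the support of $\mu'_i$, and number them according to their left endpoints. None of them is contained in the union of the others. Therefore those with odd numbers are pairwise disjoint, and so are those with even numbers. By iii) and i), each of the two groups carries mass at most $A\,D(Y)$.
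\end{proof}

For $s\geq1$, a \emph{cluster of size $s$} is a triple $\mathbf Y=(Y,\mu,s)$, where $Y\subset X$, $D(Y)\leq s$, and $\mu$ is a gauge on $Y$ with $\mu_i(\E)\leq2As$ for all $i$. For $J\subset[n]$, let $\mu_J$ be the product of the measures $\mu_j$, $j\in J$, and set
\begin{equation*}
a_J(\mathbf Y)=s^{-\#J}\mu_J(\Sh_JY),\qquad a_\emptyset(\mathbf Y)=1.
\end{equation*}
Since a subtuple of a shattered tuple is shattered, we have
\begin{equation}
\label{eq:project}
a_J(\mathbf Y)\leq2A\,a_{J\setminus\{j\}}(\mathbf Y),\qquad j\in J.
\end{equation}
The next proposition shows that, if a cluster is suitably subdivided, the numbers $a_J$ obey a triangular system of inequalities.

\begin{proposition}
\label{prop:step}
Assume that $X$ is $k$-admissible, and let $\prec$ be the order of Proposition \ref{prop:order}. Let $\rho\geq2$, $s\geq1$, and let $\mathbf Y=(Y,\mu,\rho s)$ be a cluster. Then there are finitely many clusters $\mathbf Y_Q=(Y_Q,\mu^Q,s)$ with $Y=\bigcup_QY_Q$ such that
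\begin{equation}
\label{eq:step}
\sum_Qa_J(\mathbf Y_Q)\leq\kappa\,\rho^{k-1}a_J(\mathbf Y)+\Theta\sum_{J'\prec J}a_{J'}(\mathbf Y),\qquad J\in\cJ,
\end{equation}
where $\kappa=(2\lg(8A\rho))^n$ and $\Theta=2An(8A\rho)^n\rho^k$.
\end{proposition}

\begin{proof}
Let $B$ be the integer with $2A\rho<2^B\leq4A\rho$, and define
\begin{equation*}
\phi:\Z^n\longrightarrow[0,2^B)^n,\qquad\phi(y)=(\phi_1(y_1),\dots,\phi_n(y_n)),\qquad\phi_i(t)=s^{-1}\mu_i(\{e\in\E:e<t\}).
\end{equation*}
By a \emph{box} we mean a product $Q\subset[0,2^B)^n$ of intervals of the form $2^b[j,j+1)$ with integers $b,j\geq0$, and we denote its lower corner by $c(Q)$. There are at most $(8A\rho)^n$ boxes. Put $Y_Q=\{z\in Y:\phi(z)\in Q\}$, and call $Q$ \emph{anchored} if there is a $y\in Y$, not necessarily in $Y_Q$, such that
\begin{equation*}
\phi_i(y_i)<c_i(Q)+1\qquad\text{for all }i.
\end{equation*}
We select those boxes $Q$ which are maximal under inclusion among the anchored boxes, and for which $Y_Q$ is not empty. For $y\in Y$, the unit box containing $\phi(y)$ is anchored. Hence the sets $Y_Q$ belonging to the selected boxes cover $Y$.

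Let $Q$ be selected, and anchored by $y$. Put $Z=Y_Q\cup\{y\}$. If $D(Z)>1$, let $i$ be the direction of $(y,Z)$. Then $\mn_iZ<y_i$, so that this minimum is attained on $Y_Q$, and \eqref{eq:gauge} yields
\begin{equation*}
D(Z)\leq s\big(\phi_i(y_i)-\phi_i(\mn_iZ)\big)\leq s\big(\phi_i(y_i)-c_i(Q)\big)<s.
\end{equation*}
In any case, $D(Y_Q)\leq D(Z)\leq s$. By Lemma \ref{lem:gauge}, there is a gauge $\mu^Q\leq\mu$ for which $\mathbf Y_Q=(Y_Q,\mu^Q,s)$ is a cluster.

Next, put two selected boxes in the same class if, in each coordinate, their intervals $2^b[j,j+1)$ have the same $b$, and the same parity of $j$. There are at most $(2B+2)^n\leq\kappa$ classes. Let $Q\neq Q'$ be in the same class. If $c_i(Q)<c_i(Q')$, the $i$-th sides of $Q$ and $Q'$ are separated by a gap which is at least as long as these sides. Therefore
\begin{equation}
\label{eq:gap}
c_i(Q)<c_i(Q')\quad\Longrightarrow\quad\mu_i(\{e\in\E:\mx_iY_Q<e<\mn_iY_{Q'}\})\geq s.
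\end{equation}
We claim that there are indices $i,i'$ with
\begin{equation}
\label{eq:incomp}
c_i(Q)<c_i(Q'),\qquad c_{i'}(Q')<c_{i'}(Q).
\end{equation}
If not, we may assume that $c(Q)\leq c(Q')$ coordinatewise, with strict inequality in some coordinate $i$. Then the $i$-th side of $Q'$ is not all of $[0,2^B)$, and replacing it by its dyadic parent we obtain a box $Q''\supsetneq Q'$. Because of the gap, we still have $c(Q)\leq c(Q'')$. Thus $Q''$ is anchored by the same point as $Q$, contrary to the maximality of $Q'$. This proves \eqref{eq:incomp}.

Now fix $J\in\cJ$, and let $O(J)$ be the set of all $i\notin J$ such that $J\cup\{i\}$ contains some $J'\in\cJ$ with $J'\prec J$. For $e\in\Sh_JY$, let $\nu(e)$ be the number of selected boxes $Q$ such that $Y_Q$ shatters $e$, and for $i\notin J$ put
\begin{equation*}
w_i(e)=\mu_i(\{e'\in\E:(e,e')\in\Sh_{J\cup\{i\}}Y\}).
\end{equation*}
Suppose that $\nu(e)>\kappa$. Then $e$ is shattered by $Y_Q$ and $Y_{Q'}$ for two different boxes of the same class. Choose $i,i'$ as in \eqref{eq:incomp}. By \eqref{eq:gap} and Proposition \ref{prop:order}, both indices lie outside $J$, and one of them belongs to $O(J)$. Furthermore, if $\mx_iY_Q<e'<\mn_iY_{Q'}$, then $Y_Q\cup Y_{Q'}$ shatters $(e,e')$. Hence $w_i(e)\geq s$ by \eqref{eq:gap}, and in the same way $w_{i'}(e)\geq s$. As $\nu(e)$ never exceeds the number of boxes, we conclude that
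\begin{equation*}
\nu(e)\leq\kappa+\frac{(8A\rho)^n}s\sum_{i\in O(J)}w_i(e)\qquad\text{for all }e\in\Sh_JY.
\end{equation*}
Since $\mu^Q\leq\mu$, and $\mathbf Y$ has size $\rho s$, integration gives
\begin{equation*}
\sum_Qa_J(\mathbf Y_Q)\leq s^{-\#J}\int_{\Sh_JY}\nu\,d\mu_J\leq\kappa\,\rho^{\#J}a_J(\mathbf Y)+(8A\rho)^n\rho^{\#J+1}\sum_{i\in O(J)}a_{J\cup\{i\}}(\mathbf Y).
\end{equation*}
Finally, let $i\in O(J)$, and $J'\subset J\cup\{i\}$, $J'\prec J$. Then $\#J'\geq\#J$, so that $J'$ omits at most one element of $J\cup\{i\}$. By \eqref{eq:project} we have $a_{J\cup\{i\}}\leq2A\,a_{J'}$, and \eqref{eq:step} follows.
\end{proof}

Iterating this subdivision, we arrive at the following

\begin{theorem}
\label{thm:cover}
Let $X\subset\Z^n$ be finite and $k$-admissible, and $D$ a depth function on $X$ with constant $A$. Let $\tau\geq2$ be an integer with $D(X)\leq2^{\tau^2}$. Then $X$ is the union of at most
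\begin{equation*}
2^{(k-1)\tau^2}\,\tau^{C\tau}
\end{equation*}
sets $Y$ with $D(Y)\leq1$, where $C$ depends only on $n$ and $A$.
\end{theorem}

\begin{proof}
Put $\rho=2^\tau$, and let $\kappa$ and $\Theta$ be as in Proposition \ref{prop:step}. Enumerate $\cJ$ as $J_1\prec\dots\prec J_r=\emptyset$, where $r\leq2^n$, and define for any cluster
\begin{equation*}
\cP(\mathbf Y)=\sum_{t=1}^r(2\Theta)^{r-t}a_{J_t}(\mathbf Y).
\end{equation*}
By \eqref{eq:project} and $a_\emptyset=1$ we have $1\leq\cP(\mathbf Y)\leq r(2\Theta)^r(2A)^n$. Since $\Theta\sum_{t'>t}(2\Theta)^{r-t'}\leq(2\Theta)^{r-t}$, the inequalities \eqref{eq:step} imply
\begin{equation*}
\sum_Q\cP(\mathbf Y_Q)\leq(\kappa\rho^{k-1}+1)\,\cP(\mathbf Y)\leq2\kappa\rho^{k-1}\,\cP(\mathbf Y).
\end{equation*}
By Lemma \ref{lem:gauge}, there is a cluster of size $\rho^\tau$ with underlying set $X$. After $\tau$ rounds of subdivision, $X$ is covered by clusters of size $1$, whose number is at most
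\begin{equation*}
r(2\Theta)^r(2A)^n\,(2\kappa)^\tau\rho^{(k-1)\tau}.
\end{equation*}
As $\Theta\leq2^{C\tau}$ and $\kappa\leq\tau^C$, the assertion follows.
\end{proof}

\section{Maximal operators of admissible bases}
\label{Sec:5}

Our next task is to construct depth functions from sparse families of rectangles. The difficulty lies in the choice of the directions. They will be provided by the following lemma, which distributes the dyadic rectangles contained in a small set among $n$ sets, each of which has small sections in one coordinate direction. Its proof uses the familiar device of sorting rectangles according to whether or not half of them lies in a level set, compare \cite{chang-fefferman}. For a measurable subset $U$ of a dyadic rectangle $R$, define its \emph{density in direction $i$} as the function which vanishes outside $R$, and is equal to $|R_i|^{-1}\int_{R_i}\1_U\,dx_i$ on $R$.

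\begin{lemma}
\label{lem:split}
Let $R$ be a dyadic rectangle, $\delta>0$, and $\Omega\subset R$ a measurable set with $|\Omega|<4^{-n^2}\delta^n|R|$. Then there are measurable sets $\Omega_1,\dots,\Omega_n\subset R$ such that
\begin{itemize}
\item[i)] every dyadic rectangle $T\subset\Omega$ is contained in one of the $\Omega_i$;
\item[ii)] the density $H_i$ of $\Omega_i$ in direction $i$ satisfies $\norm{H_i}_q\leq(8q)^n\delta\,|R|^{1/q}$ for all $q\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $M_{>i}=M_{i+1}\cdots M_n$, where $M_{>n}$ is the identity. Put $U_0=\Omega$. If $U_{i-1}$ has been defined, let $G_i\subset R$ be the set where its density in direction $i$ exceeds $\delta$, and set
\begin{equation*}
W_i=U_{i-1}\setminus G_i,\qquad\Omega_i=R\cap\{M_{>i}\1_{W_i}\geq1/2\},\qquad U_i=R\cap\{M_{>i}\1_{G_i}\geq1/2\}.
\end{equation*}
By induction, the restrictions of $\1_{G_i}$ and $\1_{U_i}$ to $R$ do not depend on $x_1,\dots,x_i$. By \eqref{eq:doob} and Chebyshev's inequality we have $|U_i|\leq4^n|G_i|\leq4^n\delta^{-1}|U_{i-1}|$. Hence $|U_n|<|R|$.

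Let $T\subset\Omega$ be a dyadic rectangle, and put $T^{(i)}=R_1\times\dots\times R_i\times T_{i+1}\times\dots\times T_n$. Since $T^{(0)}\subset U_0$ and $T^{(n)}\not\subset U_n$, there is an $i$ with $T^{(i-1)}\subset U_{i-1}$ and $T^{(i)}\not\subset U_i$. By the second relation, $G_i$ occupies less than half of each section of $T^{(i)}$ obtained by fixing $x_1,\dots,x_i$. By the first, $W_i$ then occupies more than half of each such section of $T$. Therefore $T\subset\Omega_i$, which proves i).

To see ii), let $w\geq0$ be supported in $R$, and independent of $x_i$ on $R$. Then $w^*=M_n\cdots M_{i+1}w$ is also independent of $x_i$ on $R$. The density of $W_i$ in direction $i$ is at most $\delta$, so that \eqref{eq:FS} and \eqref{eq:doob} yield
\begin{align*}
\int H_i\,w=\int_{\Omega_i}w&\leq4\int(M_{>i}\1_{W_i})^2\,w\leq8^n\int_{W_i}w^*\\
&\leq8^n\delta\int_Rw^*\leq(8q)^n\delta\,|R|^{1/q}\norm w_{q'}.
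\end{align*}
Taking $w=H_i^{q-1}$ we obtain ii).
\end{proof}

The following proposition holds for arbitrary sparse families, no sign condition being required.

\begin{proposition}
\label{prop:depth}
There is an integer $N_0\geq16$, depending only on $n$, with the following property. Let $N\geq N_0$ be an integer, $f$ a measurable function with $0\leq f\leq2^N$, and $\cR$ a sparse family such that $1\leq\av R\leq2$ for all $R\in\cR$. Denote by $X(x)$ the set of shapes of the members of $\cR$ containing $x$. Then there is a measurable set $\cB$ with
\begin{equation}
\label{eq:bad}
\int_\cB fh\leq V/2
\end{equation}
such that, whenever $x\notin\cB$ and $h(x)>0$, the set $X(x)$ carries a depth function $D$ with constant $2n$ which satisfies $D(X(x))\leq N$, as well as
\begin{equation}
\label{eq:small}
D(Y)\leq1\quad\Longrightarrow\quad\#Y\leq C(\log N)^n.
\end{equation}
\end{proposition}

\begin{proof}
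We shall define $\cB$ as the union of four sets $\cB_0,\dots,\cB_3$, each of which contributes at most $V/8$ to \eqref{eq:bad}. Throughout, $N$ is assumed to be sufficiently large in terms of $n$. Call a set \emph{negligible} if its measure is at most $2^{-3N}V$. By \eqref{eq:overlap}, the integral of $fh$ over a negligible set is at most
\begin{equation*}
2^N\norm h_2\,(2^{-3N}V)^{1/2}\leq2^{n+1-N/2}V\leq V/8.
\end{equation*}

\emph{Cells.} Put $m=4(4N)^n$, so that $|\{h\geq m\}|\leq2^{-4N}V$ by \eqref{eq:overlap}. The set
\begin{equation*}
\cB_0=\{M\1_{\{h\geq m\}}>1/2\}
\end{equation*}
is negligible by \eqref{eq:doob}, and it contains $\{h\geq m\}$, since $h$ is constant on all sufficiently small dyadic rectangles. By a \emph{cell} we mean an intersection of one or more members of $\cR$ which is not contained in $\cB_0$. Let $\cT$ be the set of cells. A point $x$ lies in at most $h(x)^n$ cells, and $h<m$ on at least half of each cell. Consequently, for every measurable set $U$,
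\begin{equation}
\label{eq:packing}
\sum_{T\in\cT,\ T\subset U}|T|\leq2m^n|U|.
\end{equation}
Moreover, $\int fh\leq2V$, so that by \eqref{eq:overlap}
\begin{equation}
\label{eq:cellmass}
\sum_{T\in\cT}\int_Tf\leq\int fh^n\leq2m^{n-1}V+2^N\norm h_{2n}^n\,|\{h\geq m\}|^{1/2}\leq3m^nV.
\end{equation}

\emph{Level sets.} For $R\in\cR$ and an integer $1\leq d\leq N$, let $\Omega(R,d)$ be the union of all dyadic rectangles $T\subset R$ with $\av T\geq2^d$. Applying \eqref{eq:doob} to $f\1_R$ with $q=1+1/N$, and noting that $f^q\leq2f$, we get
\begin{equation*}
|\Omega(R,d)|\leq4(N+1)^{2n}\,2^{-d}\,|R|.
\end{equation*}
Thus Lemma \ref{lem:split} applies with $\delta=\delta_d=4^{n+2}(N+1)^2\,2^{-d/n}$, and yields sets $\Omega_i(R,d)$ with densities $H_i^{R,d}$. By part ii) of the lemma and \eqref{eq:doob}, both with $q=4N$,
\begin{equation*}
|\{MH_i^{R,d}>2(64N)^n\delta_d\}|\leq2^{-4N}|R|.
\end{equation*}
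The union $\cB_1$ of these sets over all $R$, $d$, and $i$ has measure at most $nN2^{-4N}V$, and is therefore negligible. If $S\subset R$ is a dyadic rectangle with $S_i=R_i$ which is not contained in $\cB_1$, then
\begin{equation}
\label{eq:section}
|S\cap\Omega_i(R,d)|=\int_SH_i^{R,d}\leq2(64N)^n\delta_d\,|S|\leq N^{n+3}\,2^{-d/n}\,|S|.
\end{equation}

\emph{Light cells.} The \emph{test sets} of a cell $S$ are, by definition, $S$ itself, and the sets $S\cap\Omega_i(R,d)$, where $S\subset R\in\cR$, $1\leq d\leq N$, and $i\in[n]$. Their number is at most $1+nNm$, because $h<m$ somewhere on $S$. Put
\begin{equation*}
\eta=\big(48\,m^{2n+1}(1+nNm)\big)^{-1}.
\end{equation*}
If $U$ is a test set of $S$, call a cell $T$ \emph{light for $(S,U)$} if
\begin{equation*}
T\subset U,\qquad\av T\,|U|\leq\eta\int_Sf.
\end{equation*}
By \eqref{eq:packing}, the integral of $f$ over the union of these cells is at most $2m^n\eta\int_Sf$. Let $\cB_2$ consist of the points outside $\cB_0$ which lie in a cell that is light for some $(S,U)$. As $h<m$ on $\cB_2$, it follows from \eqref{eq:cellmass} that
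\begin{equation*}
\int_{\cB_2}fh\leq m\,(1+nNm)\cdot2m^n\eta\cdot3m^nV=V/8.
\end{equation*}

\emph{Cells of large overlap.} Put $u=\lg(N^{n+3}/\eta)$ and $v=10nu$, so that $1\leq u\leq v\leq C\log N$. Let $q_0=\lg(16\,m^{n+1})+v\leq C\log N$. We define $\cB_3$ as the set of points outside $\cB_0$ which lie in a cell $T\subset\{h\geq4q_0^n\}$ with $\av T\leq2^v$. By \eqref{eq:packing} and \eqref{eq:overlap},
\begin{equation*}
\int_{\cB_3}fh\leq m\cdot2^v\cdot2m^n\cdot2^{-q_0}V=V/8.
\end{equation*}
This completes the definition of $\cB$, and the proof of \eqref{eq:bad}.

\emph{The depth function.} Fix $x\notin\cB$ with $h(x)>0$, and identify the members of $\cR$ containing $x$ with their shapes. For non-empty $Y\subset X(x)$, the intersection $T_Y$ of the members of $Y$ is a cell containing $x$. No such cell is light for any pair $(S,U)$. Using the test set $S$, we therefore obtain for all cells $T\subset S$ containing $x$ that
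\begin{equation}
\label{eq:mono}
\lg\av T\geq\lg\av S-u.
\end{equation}
Here all averages are positive, as one sees by taking $S\in\cR$ first. If, in addition, $S\subset R\in\cR$, $S_i=R_i$, and $T\subset\Omega_i(R,d)$, we can use the test set $S\cap\Omega_i(R,d)$, and \eqref{eq:section} gives
\begin{equation}
\label{eq:gain}
\lg\av T\geq\lg\av S+d/n-u.
\end{equation}
Now define
\begin{equation*}
D(Y)=\frac1v\,\max_{\emptyset\neq Y'\subset Y}\lg\av{T_{Y'}}.
\end{equation*}
Then $0\leq D(Y)\leq N$, and condition i) of Definition \ref{def:depth} holds. If $D(Y)\leq1$, we have $\av{T_Y}\leq2^v$, while $h\geq\#Y$ on $T_Y$. Since $x\notin\cB_0\cup\cB_3$, this forces $\#Y<4q_0^n$, proving \eqref{eq:small}.

Let next $R\in Y$ and $D(Y)>1$, and put $d(Y)=\lfloor\lg\av{T_Y}\rfloor$. By \eqref{eq:mono} we have $N\geq d(Y)\geq vD(Y)-2u$. As $vD(Y)>10nu$, this implies
\begin{equation}
\label{eq:d}
\frac{d(Y)}n-2u\geq\frac{vD(Y)}n-4u\geq\frac{vD(Y)}{2n}>0.
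\end{equation}
In particular, $1\leq d(Y)\leq N$, and $T_Y\subset\Omega(R,d(Y))$. As the direction of $(R,Y)$ we choose an index $i$ with $T_Y\subset\Omega_i(R,d(Y))$, which exists by Lemma \ref{lem:split}. If the $i$-th sides of $T_Y$ and $R$ were equal, \eqref{eq:gain} with $S=T=T_Y$ would contradict \eqref{eq:d}. Hence $I_i(R,Y)\neq\emptyset$, which is condition ii).

It remains to verify condition iii). Let $(R^1,Y^1),\dots,(R^r,Y^r)$ be pairs of direction $i$ with pairwise disjoint intervals, numbered so that the intervals occur from right to left. For $t'<t$, the $i$-th side of $R^t$ is then contained in the $i$-th side of $T_{Y^{t'}}$. Consider the cells
\begin{equation*}
T^t=T_{Y^1}\cap\dots\cap T_{Y^t},\qquad S^1=R^1,\qquad S^t=T^{t-1}\cap R^t\quad(t\geq2).
\end{equation*}
We have $x\in T^t\subset S^t\subset R^t$, the $i$-th sides of $S^t$ and $R^t$ coincide, and $T^t\subset\Omega_i(R^t,d(Y^t))$. Therefore \eqref{eq:gain} yields
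\begin{equation*}
\lg\av{T^t}\geq\lg\av{S^t}+d(Y^t)/n-u.
\end{equation*}
On the other hand, $\lg\av{S^1}\geq0$, and $\lg\av{S^t}\geq\lg\av{T^{t-1}}-u$ for $t\geq2$, by \eqref{eq:mono}. Adding these inequalities, and taking into account \eqref{eq:d}, we finally obtain
\begin{equation*}
vD(Y^1\cup\dots\cup Y^r)\geq\lg\av{T^r}\geq\sum_{t=1}^r\Big(\frac{d(Y^t)}n-2u\Big)\geq\frac v{2n}\sum_{t=1}^rD(Y^t),
\end{equation*}
which is condition iii) with $A=2n$.
\end{proof}

We come now to our main result. Recall that $\omega(s)=\exp((\log s)^{2/3})$ for $s\geq1$.

\begin{theorem}
\label{thm:main}
Let $1\leq k\leq n$, and let $\Lambda\subset(0,\infty)^n$ be $k$-admissible. Then, for all measurable $f$ and all $\lambda>0$,
\begin{equation*}
|\{M_\Lambda f>\lambda\}|\leq C\int_{\R^n}\Phi_{k-1}\Big(\frac{|f|}\lambda\Big)\,\omega\Big(1+\log^+\frac{|f|}\lambda\Big),
\end{equation*}
where $C$ depends only on $n$.
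\end{theorem}

This determines the critical exponent, in the sense of the following

\begin{corollary}
\label{cor:critical}
Let $p_1,\dots,p_n$ affinely span $\R^{k-1}$. If $p>k-1$, then \eqref{eq:Wp} holds for every $\Lambda$ satisfying \eqref{eq:sign}, with a constant depending only on $n$ and $p$. There is a set $\Lambda$ satisfying \eqref{eq:sign} for which \eqref{eq:Wp} fails whenever $0\leq p<k-1$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm:main}, since $\omega(s)\leq C_\varepsilon s^\varepsilon$ for every $\varepsilon>0$. The second one is contained in \cite[Theorem 2.1]{SCFZ}, and we recall the argument. The vectors $z=(L(p_1),\dots,L(p_n))$, where $L$ is affine, form a $k$-dimensional space containing $(1,\dots,1)$. Let $\Lambda$ consist of the corresponding vectors $(2^{z_1},\dots,2^{z_n})$. For large $N$, we can find at least $cN^{k-1}$ such vectors $z$ with $\sum_iz_i=0$ and $\max_i|z_i|\leq N$, at mutual distance at least $1$ in the maximum norm, where $c>0$ is independent of $N$. The function $f=2^{nN+1}\1_{(0,2^{-N})^n}$ has average $2$ over each of the rectangles $\prod_i(0,2^{z_i})$, and their subsets $\prod_i(2^{z_i-1},2^{z_i})$ are pairwise disjoint and of measure $2^{-n}$. Thus $|\{M_\Lambda f>1\}|\geq2^{-n}cN^{k-1}$, whereas $\int\Phi_p(f)=O(N^p)$.
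\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $N\geq N_0$, let us write $K(N)$ for any expression of the form
\begin{equation*}
N^{k-1}\exp\big(C\sqrt{\log N}\,\log\log N\big).
\end{equation*}
Suppose first that $N$, $f$, and $\cR$ are as in Proposition \ref{prop:depth}, and that the shapes of the members of $\cR$ form a $k$-admissible set. For $x\notin\cB$ with $h(x)>0$, we apply Theorem \ref{thm:cover} to $X(x)$ with $\tau=\lceil\sqrt{\lg N}\,\rceil$. Since $2^{\tau^2}\leq4^\tau N$, we obtain with \eqref{eq:small}
\begin{equation*}
h(x)=\#X(x)\leq C(\log N)^n\,(4^\tau N)^{k-1}\,\tau^{C\tau}\leq K(N).
\end{equation*}
By \eqref{eq:bad} it follows that $V\leq\int fh\leq V/2+K(N)\int f$, and consequently
\begin{equation}
\label{eq:V}
V\leq K(N)\int f.
\end{equation}
Here the assumption $\av R\leq2$ can be dropped. Indeed, one applies \eqref{eq:V} to the function $2^{-j}f$ and the subfamily on which $2^j\leq\av R<2^{j+1}$, and sums over $j\geq0$.

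Next, we show that for all integers $N\geq N_0$
\begin{equation}
\label{eq:bounded}
|\{M_\Lambda f>1\}|\leq K(N)\int f,\qquad0\leq f\leq2^N.
\end{equation}
The set on the left is open, and each of its compact subsets is covered by finitely many rectangles with side vectors in $\Lambda$ over which the average of $f$ exceeds $1$. Enlarge each of their sides according to \eqref{eq:round}. We obtain at most $2^n$ finite families of dyadic rectangles, one for each choice of grids, and over each of these rectangles the average of $8^nf$ exceeds $1$. Since $\ell\mapsto\lfloor\lg\ell\rfloor+3$ is non-decreasing, their shapes form a $k$-admissible set. Now \eqref{eq:bounded} follows from \eqref{eq:select}, and from \eqref{eq:V} applied to $8^nf$ and $N+3n$.

In the general case we may assume that $\lambda=1$, and that $f$ is non-negative and finite. Write $f=\sum_{j\geq0}f_j$, where $f_0$ is the part of $f$ on $\{f\leq2\}$, and $f_j$ is its part on $\{2^{2^{j-1}}<f\leq2^{2^j}\}$ for $j\geq1$. As $\sum_j(j+1)^{-2}<2$, we have
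\begin{equation*}
\{M_\Lambda f>1\}\subset\bigcup_{j\geq0}\big\{M_\Lambda\big(2(j+1)^2f_j\big)>1\big\}.
\end{equation*}
Applying \eqref{eq:bounded} with $N=2^jN_0$ to the $j$-th set, we get
\begin{equation*}
|\{M_\Lambda f>1\}|\leq\sum_{j\geq0}2^{j(k-1)}\exp\big(C\sqrt{j+1}\,\log(j+2)\big)\int f_j.
\end{equation*}
Wherever $f_j\neq0$, one has $1+\log^+f\geq\max(1,2^{j-2})$. Since $\sqrt j\,\log j=o(j^{2/3})$, the coefficient of $\int f_j$ is bounded at these points by $C(1+\log^+f)^{k-1}\omega(1+\log^+f)$, and the theorem follows.
\end{proof}

\begin{remark}
By the usual approximation with continuous functions, Corollary \ref{cor:critical} implies a differentiation theorem. If $\Lambda$ is $k$-admissible and contains arbitrarily short vectors, and $\Phi_p(|f|)$ is locally integrable for some $p>k-1$, then for almost every $x$ the averages of $f$ over the rectangles $R\ni x$ with side vectors in $\Lambda$ converge to $f(x)$ as their diameters tend to zero.
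\end{remark}

\section{Side lengths depending monotonically on parameters}
\label{Sec:6}

Let us now return to the situation considered by Zygmund, in which the side lengths are non-decreasing functions of $k$ parameters. By the examples of Soria \cite{soria} and Rey \cite{rey20}, the number of logarithms needed can then exceed $k-1$. The next result shows that the critical exponent cannot exceed $k-1$ as long as the gradients of the side lengths stay in general position.

\begin{theorem}
\label{thm:zygmund}
Let $U\subset\R^k$ be a non-empty open convex set, $n\geq k$, and let $\psi_1,\dots,\psi_n:U\to(0,\infty)$ be continuously differentiable and non-decreasing in each variable. Assume that
\begin{equation}
\label{eq:det}
\det\big(\nabla\psi_{i_1}(t^1),\dots,\nabla\psi_{i_k}(t^k)\big)\neq0
\end{equation}
for all $i_1<\dots<i_k$ and all $t^1,\dots,t^k\in U$. Then $\Lambda=\{(\psi_1(t),\dots,\psi_n(t)):t\in U\}$ satisfies \eqref{eq:main}. In particular, $M_\Lambda$ is of weak type $L(\log L)^p$ for every $p>k-1$, with a constant depending only on $n$ and $p$.
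\end{theorem}

\begin{proof}
We show that $\Lambda$ is $k$-admissible. Fix $t^0\in U$, and put $v_i=\nabla\psi_i(t^0)$. These vectors are non-zero and have non-negative entries. Suitable positive multiples $p_i$ of them therefore lie in the affine hyperplane of vectors with coordinate sum $1$, which we identify with $\R^{k-1}$.

Let $t,t'\in U$, let $E$ be the set of indices $i$ with $\psi_i(t')\neq\psi_i(t)$, and let $\sigma_i$ be the sign of $\psi_i(t')-\psi_i(t)$. By the mean value theorem, there are points $\xi^i\in U$ such that the vectors $w_i=\nabla\psi_i(\xi^i)$ satisfy $\sigma_i\,w_i\cdot(t'-t)>0$ for $i\in E$. Thus the origin is not in the convex hull of the vectors $\sigma_iw_i$, $i\in E$. Now, if any $k$ or fewer vectors of a finite family in $\R^k$ are linearly independent, then by Carath\'eodory's theorem its convex hull contains the origin if and only if some $k+1$ of the vectors satisfy a linear relation with positive coefficients. By Cramer's rule, this depends only on the signs of the $k\times k$ determinants. Since $U$ is connected, \eqref{eq:det} shows that these signs are the same for the $v_i$ as for the $w_i$. Hence the origin is not in the convex hull of the $\sigma_iv_i$, $i\in E$, and there is a linear function $L$ with $\sigma_iL(p_i)>0$ for all $i\in E$. The assertion now follows from Theorem \ref{thm:main}.
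\end{proof}

Admissibility can also result from the mere pattern of dependence, without any regularity. Consider the sets $\Lambda\subset(0,\infty)^8$ consisting of all vectors
\begin{equation}
\label{eq:eight}
\big(t_1,\,t_2,\,t_3,\,t_4,\,F(t_1,t_2,t_3),\,G_1(t_1,t_4),\,G_2(t_2,t_4),\,G_3(t_3,t_4)\big),\qquad t\in(0,\infty)^4,
\end{equation}
where $F,G_1,G_2,G_3$ are arbitrary positive functions which are non-decreasing in each variable. According to \cite[Theorem D]{CFSZ}, a uniform weak $L(\log L)^3$ estimate for these sets is equivalent to the corrected form of Zygmund's conjecture proposed there, for all patterns of permutation dimension at most four. Their relation to the point configuration in the proof below was also pointed out in that theorem.

\begin{theorem}
\label{thm:eight}
For every $p>3$, the maximal operators of the sets \eqref{eq:eight} are of weak type $L(\log L)^p$, with a constant depending only on $p$. For $0\leq p<3$, this is false.
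\end{theorem}

\begin{proof}
Let $p_1,\dots,p_4$ be the vertices of a tetrahedron in $\R^3$, $p_5$ the barycentre of $p_1,p_2,p_3$, and $p_{5+j}$ the midpoint of $p_j$ and $p_4$ for $j=1,2,3$. Up to positive factors, the values of an affine function at these points are
\begin{equation}
\label{eq:values}
c_1,\quad c_2,\quad c_3,\quad c_4,\quad c_1+c_2+c_3,\quad c_1+c_4,\quad c_2+c_4,\quad c_3+c_4,
\end{equation}
where $c_1,\dots,c_4\in\R$ are arbitrary. Let us compare two vectors of the form \eqref{eq:eight}. If one of the last four sides changes, then one of its arguments changes in the same sense. We assign arbitrary signs to the unchanged parameters, and to an unchanged dependent side the sign of one of its arguments. It then suffices to realize in \eqref{eq:values} every pattern of non-zero signs in which each sum has the sign of one of its summands.

Reversing all signs if necessary, we may take $c_4=1$. For $j\leq3$, the prescribed signs of $c_j$ and $c_j+c_4$ amount to the condition that $c_j$ lies in a given one of the intervals $(0,\infty)$, $(-1,0)$, $(-\infty,-1)$. If $c_1,c_2,c_3$ have the same sign, their sum has the required sign. Otherwise, the sum can be made positive by taking a positive $c_j$ large, and negative by taking all positive $c_j$ small. Thus \eqref{eq:sign} holds with $k=4$, and the first assertion follows from Corollary \ref{cor:critical}. For $F=(t_1t_2t_3)^{1/3}$ and $G_j=(t_jt_4)^{1/2}$, the set \eqref{eq:eight} is the one used in the proof of that corollary, which gives the second assertion.
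\end{proof}

\begin{remark}
Our method does not reach the exponent $p=k-1$, for two reasons. Each application of Proposition \ref{prop:step} costs a factor $\kappa$, which has to be balanced against the off-diagonal coefficient $\Theta$. Besides, the inequalities \eqref{eq:mono} and \eqref{eq:gain} hold only up to errors of order $\log N$. For the particular families treated in \cite{CFSZ,cordoba,martikainen,SCFZ}, the endpoint estimates proved there are therefore sharper than \eqref{eq:main}. Whether the factor $\omega$ can be omitted for all admissible sets, or for the sets \eqref{eq:eight}, remains open. We also make no claim about the more general Conjecture 1.1 of \cite{CFSZ}, in which the sign condition is imposed on the parameters, and the exponent is given by the permutation dimension.
\end{remark}

\end{document}
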